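# Evasion and prediction via splitting levels

Claude

*Autonomous unpublished manuscript*

## Abstract

Brendle and Shelah proved that the evasion number $\mathfrak e$ can exceed the unbounding number $\mathfrak b$, and that the Specker–Eda number and the linear evasion number both equal $\min\{\mathfrak e,\mathfrak b\}$. We give simpler, self-contained proofs of both theorems. The first uses a forcing whose conditions are pairs of finite sets ordered by inclusion. The second rests on one identity for $2$-adic valuations.

## Introduction

By a theorem of Specker [Sp], every homomorphism $\mathbb Z^\omega\to\mathbb Z$ vanishes on almost all (that is, all but finitely many) of the unit vectors $e_n$. Blass [Bl] asked how small a subgroup of $\mathbb Z^\omega$ can be if it contains the $e_n$ and still has this property. The least possible size is the *Specker–Eda number* $\mathfrak{se}$.

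Three further cardinals enter the answer. For $f,g\in\omega^\omega$, write $f\le g$ if $f(n)\le g(n)$ for all $n$, and $f\le^* g$ if this holds for almost all $n$. The *unbounding number* $\mathfrak b$ is the least size of a subset of $\omega^\omega$ with no $\le^*$-bound. A *predictor* consists of an infinite set $D\subseteq\omega$ and maps $\pi_n:\omega^n\to\omega$ for $n\in D$. It *predicts* $f$ if $f(n)=\pi_n(f{\restriction}n)$ for almost all $n\in D$. The *evasion number* $\mathfrak e$ is the least size of a subset of $\omega^\omega$ whose members are not all predicted by one predictor. Using $\mathbb Z^\omega$ and linear maps $\pi_n:\mathbb Z^n\to\mathbb Q$ instead gives the *linear evasion number* $\mathfrak e_\ell$. These cardinals are all uncountable.

Blass showed that $\mathfrak e_\ell\le\mathfrak{se}\le\mathfrak b$. His questions about these cardinals were settled by the two main theorems of Brendle and Shelah [BS], which we reprove.

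**Theorem A.** *Assume $CH$, and let $\kappa\ge\omega_2$ be regular. Then some $ccc$ p.o. forces $\mathfrak b=\omega_1$ and $\mathfrak e=\kappa$. In particular, $\mathfrak b<\mathfrak e$ is consistent with $ZFC$.*

**Theorem B.** $\mathfrak{se}=\mathfrak e_\ell=\min\{\mathfrak e,\mathfrak b\}$.

**Corollary.** *In the model of Theorem A, $\mathfrak{se}=\mathfrak e_\ell<\mathfrak e$.*

Both proofs avoid building a predictor directly. Instead they cover the given functions by countably many sets, none of which splits at any level in a fixed infinite set.

In [BS], and in the later accounts [Ya 1] and [Ya 2], a forcing condition carries a finite piece of a predictor, and the order includes a promise about how that piece may grow. The main work in [BS, 1.4] is to amalgamate two such conditions. The p.o. of section 1 has neither feature, and two conditions are compatible exactly when their union is a condition. We keep the overall plan of [BS], which is to iterate with finite support and to preserve an unbounded family by taking limits of conditions. Such limits go back to Miller [Mi]. Their ultrafilter form is from [GMS], and the property in our Main Claim is what Mejía [Me] calls Fréchet-linkedness.

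The proof of $\mathfrak{se}\le\mathfrak e$ in [BS, 2.1] first invokes Blass' theorem $\mathfrak{se}\le\mathfrak b$. It then works in a pure subgroup, with congruences modulo products of rapidly growing primes. In section 2 we use only the prime $2$, and one formula yields both inequalities. Divisibility chains already occur in [Bl, Theorem 2]. Coding a function by exponents of primes, and sorting functions by the value of a homomorphism, occur in [Br, 2.4]. The other two inequalities in Theorem B have short known proofs, which we include with attribution. Beyond basic facts about finite support iterations, no earlier result is assumed.

**Notational remarks.** Two functions $f,g$ *split at $n$* if $f{\restriction}n=g{\restriction}n$ and $f(n)\ne g(n)$. For $X\subseteq\omega^\omega$, let $\Delta(X)$ be the set of all $n$ at which two members of $X$ split, and let $X{\restriction}m=\{f{\restriction}m;\ f\in X\}$. Stronger conditions are smaller.

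## § 1. Proof of Theorem A

We begin with a lemma that serves both theorems. Its proof is the least-index rule of [BS, 3.2], known in learning theory as identification by enumeration [Go].

**1.1. Lemma.** *Let $D\subseteq\omega$ be infinite, and let $X_k\subseteq\omega^\omega$ satisfy $\Delta(X_k)\cap D=\emptyset$ for each $k\in\omega$. Then one predictor predicts every member of $\bigcup_k X_k$.*

*Proof.* If $s\in\omega^n$ has an extension in some $X_k$, let $k(s)$ be the least such $k$ and choose an extension $g_s\in X_{k(s)}$. For $n\in D$ put $\pi_n(s)=g_s(n)$. The remaining values of $\pi_n$ are arbitrary.

Let $f\in X_j$. The sequence $k(f{\restriction}n)$ is nondecreasing and bounded by $j$, so it is eventually constant. Thus for large $n$ the functions $g_{f\restriction n}$ and $g_{f\restriction(n+1)}$ lie in the same $X_k$ and agree below $n$. If $n\in D$, they also agree at $n$. This says that $\pi_n(f{\restriction}n)=f(n)$. $\square$

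**1.2.** Let $\mathbb P$ consist of the pairs $\langle d,F\rangle$ such that
$$d\subseteq\omega\setminus\{0\}\ \text{ and }\ F\subseteq\omega^\omega\ \text{ are finite, and }\ \Delta(F)\cap d=\emptyset .$$
Put $\langle d',F'\rangle\le\langle d,F\rangle$ iff $d'\supseteq d$ and $F'\supseteq F$. Observe that
$$\text{if } d\subseteq m,\text{ then whether }\langle d,F\rangle\in\mathbb P\text{ depends only on } d\text{ and }F{\restriction}m. \tag{1}$$
Given a condition, take the least $m$ such that $d\subseteq m$ and the members of $F$ have distinct restrictions to $m$. Call $\langle d,m,F{\restriction}m\rangle$ the *type* of the condition. There are countably many types. By (1), the coordinatewise union of finitely many conditions of one type is a condition. So $\mathbb P$ is $\sigma$-centered.

Let $D$ and $X$ be the unions of the first and of the second coordinates of a generic filter. Then $\Delta(X)\cap D=\emptyset$. Since each $\Delta(F)$ is finite, $D$ is infinite by genericity. For any $f$ and any condition $\langle d,F\rangle$, we may add $\langle k\rangle^\frown f$ to $F$ as soon as $k\notin\{g(0);\ g\in F\}$, because the only new splitting is at $0$. Hence every ground model function belongs to one of the sets
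$$X_k=\{f;\ \langle k\rangle^\frown f\in X\}.$$
Each $\Delta(X_k)$ misses $\{n;\ n+1\in D\}$. By 1.1, $\mathbb P$ adds a predictor for all ground model functions.

Now iterate $\mathbb P$ with finite support for $\kappa$ steps over $V\models CH$. Write $\mathbb P_\gamma$, $G_\gamma$ and $V_\gamma$ for the p.o., the generic filter and the model at stage $\gamma\le\kappa$. The iteration is $ccc$. In $V_\kappa$, any family of fewer than $\kappa$ functions is contained in some earlier $V_\gamma$ and is predicted at the next step. So $\mathfrak e\ge\kappa$. For each $\gamma<\kappa$, the model $V_{\gamma+\omega}$ contains a Cohen real over $V_\gamma$, and no predictor from $V_\gamma$ predicts it. These $\kappa$ reals witness $\mathfrak e\le\kappa$.

To compute $\mathfrak b$, enumerate $\omega^\omega\cap V$ as $\{h_\alpha;\ \alpha<\omega_1\}$, and choose $b_\alpha\in\omega^\omega\cap V$ with $b_\alpha\not\le h_\beta$ for all $\beta\le\alpha$. Then $V$ satisfies
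$$\text{for every }h\in\omega^\omega,\text{ the set }\{\alpha<\omega_1;\ b_\alpha\le h\}\text{ is countable.} \tag{$*$}$$
If $b_\alpha\le^*h$, then $b_\alpha\le h+k$ for some constant $k$. So $(*)$ implies that the $b_\alpha$ have no $\le^*$-bound, and hence that $\mathfrak b=\omega_1$. It remains to prove $(*)$ in $V_\kappa$.

**1.3. Main Claim.** *Suppose the conditions $p_i\in\mathbb P$, $i\in\omega$, have the same type. Then there is $q\in\mathbb P$ such that every $r\le q$ is compatible with infinitely many $p_i$.*

**1.4.** *Proof of $(*)$ from the Main Claim.* We show by induction on $\delta\le\kappa$ that $(*)$ holds in $V_\delta$.

For $\delta=\gamma+1$, work in $V_\gamma$ and suppose that a $\mathbb P$-name $\dot h$ gives a counterexample. Then for uncountably many $\alpha$ some condition $p_\alpha$ forces $b_\alpha\le\dot h$. Choose an uncountable set $A$ of such $\alpha$ on which the type of $p_\alpha$ is constant. By $(*)$, the $b_\alpha$ with $\alpha\in A$ have no pointwise bound. So there are $n\in\omega$ and $\alpha_i\in A$ with $b_{\alpha_i}(n)\ge i$ for all $i$, and therefore
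$$p_{\alpha_i}\Vdash\dot h(n)\ge i .$$
Apply the Main Claim to these conditions, and let $r\le q$ decide $\dot h(n)$. Then $r$ is compatible with only finitely many $p_{\alpha_i}$, a contradiction.

The limit step is the usual one (compare [JS]). If $\delta$ has uncountable cofinality, every real of $V_\delta$ appears earlier, and there is nothing to prove. Let $\delta$ have countable cofinality, and suppose that $h\in V_\delta$, with name $\dot h$, bounds uncountably many $b_\alpha$. Since $G_\delta=\bigcup_{\gamma<\delta}G_\gamma$, there is $\gamma<\delta$ for which
$$A=\{\alpha;\ \text{some }p\in G_\gamma\text{ forces }b_\alpha\le\dot h\text{ in }\mathbb P_\delta\}$$
is uncountable. This set lies in $V_\gamma$. For each $n$, the values $b_\alpha(n)$ with $\alpha\in A$ are at most $h(n)$. So $n\mapsto\max_{\alpha\in A}b_\alpha(n)$ is a function in $V_\gamma$, and it contradicts $(*)$ there. $\square$

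**1.5.** *Proof of the Main Claim.* Let $\langle d,m,S\rangle$ be the common type. Write $p_i=\langle d,F_i\rangle$, where $F_i=\{f^i_s;\ s\in S\}$ and $s\subseteq f^i_s$. Fix a nonprincipal ultrafilter on $\omega$, and say *most $i$* for a set of indices belonging to it.

Given $s\in S$, consider the finite sequences that are initial segments of $f^i_s$ for most $i$. They are pairwise comparable and closed under restriction, so they are exactly the finite initial segments of one finite or infinite sequence $x_s\supseteq s$. Choose $g_s,g'_s\in\omega^\omega$ whose longest common initial segment is $x_s$ (both equal $x_s$ if it is infinite). Then for every $t\in\omega^{<\omega}$,
$$t\subseteq f^i_s\ \text{ for most }i\quad\Longleftrightarrow\quad t\subseteq g_s\ \text{ and }\ t\subseteq g'_s. \tag{2}$$
By (1), $q=\langle d,\{g_s,g'_s;\ s\in S\}\rangle$ is a condition.

Let $r=\langle d',H\rangle\le q$. We claim that $\langle d',H\cup F_i\rangle$ is a condition for most $i$. It then extends both $r$ and $p_i$, as required.

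Two members of $F_i$ split at the same level as the corresponding functions $g_s\in H$, hence outside $d'$. Thus if the claim fails, then for most $i$ a member of $F_i$ splits from a member of $H$ at a level in $d'$. As $S$, $H$ and $d'$ are finite, there are fixed $s\in S$, $y\in H$ and $n\in d'$ such that $f^i_s$ and $y$ split at $n$ for most $i$. By (2), both $g_s$ and $g'_s$ extend $y{\restriction}n$, but one of them does not extend $y{\restriction}(n+1)$. That function belongs to $H$ and splits from $y$ at $n\in d'$, contradicting $r\in\mathbb P$. $\square$

## § 2. Proof of Theorem B

**2.1. Theorem.** $\mathfrak{se}\le\min\{\mathfrak e,\mathfrak b\}$.

*Proof.* Take $\mathcal F\subseteq\omega^\omega$ of size $\min\{\mathfrak e,\mathfrak b\}$ such that either no predictor predicts all its members, or it is an unbounded family of nondecreasing functions. For $f\in\mathcal F$ and $n\in\omega$, define $a_{f,n}\in\mathbb Z^\omega$ by
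$$a_{f,n}(m)=0\quad(m<n),\qquad a_{f,n}(m)=\prod_{i=n}^{m}2^{f(i)+1}\quad(m\ge n).$$
Thus $a_{f,n}=2^{f(n)+1}(e_n+a_{f,n+1})$. The group $G$ generated by all the $e_n$ and $a_{f,n}$ has size at most $|\mathcal F|$.

Suppose $h:G\to\mathbb Z$ is a homomorphism such that $c_n=h(e_n)$ is nonzero for infinitely many $n$. We shall contradict the choice of $\mathcal F$. The integers $t^f_n=h(a_{f,n})$ satisfy
$$t^f_n=2^{f(n)+1}\,(c_n+t^f_{n+1}). \tag{3}$$
Let $v$ be the $2$-adic valuation, with $v(0)=\infty$, and put
$$D=\{n;\ c_n\ne0\text{ and }v(c_n)\le v(c_m)\text{ for all }m>n\}.$$
This set is infinite, since for each $k$ it contains any $n\ge k$ that minimizes $v(c_n)$ on $[k,\infty)$. We claim that
$$v(t^f_n)=f(n)+1+v(c_n)\qquad\text{for all }f\in\mathcal F\text{ and }n\in D. \tag{4}$$
Indeed, suppose that $j\le v(c_n)$ and that $2^j$ divides $t^f_m$ for all $m>n$. Since $2^j$ also divides $c_m$ for all $m>n$, (3) shows that $2^{j+1}$ divides $t^f_m$ for all $m>n$. Starting from $j=0$, we obtain $v(t^f_{n+1})>v(c_n)$. Hence $v(c_n+t^f_{n+1})=v(c_n)$, and (4) follows from (3).

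*One predictor predicts all of $\mathcal F$.* By (3), $t^f_0$ and $f{\restriction}n$ determine $t^f_n$. For $n\in D$ they therefore determine $f(n)$, by (4). So for each $z\in\mathbb Z$, no two members of $\{f\in\mathcal F;\ t^f_0=z\}$ split at a level in $D$. Apply 1.1.

*The nondecreasing members of $\mathcal F$ have a $\le^*$-bound.* By (3), $|t^f_{n+1}|\le|t^f_n|+|c_n|$. For $n\in D$, (4) shows that $t^f_n$ is a nonzero multiple of $2^{f(n)}$, so
$$f(n)\le|t^f_n|\le|t^f_0|+\sum_{i<n}|c_i| .$$
Let $n(m)$ be the least element of $D$ that is at least $m$. If $f$ is nondecreasing and $m\ge|t^f_0|$, then
$$f(m)\le f(n(m))\le m+\sum_{i<n(m)}|c_i| ,$$
and the right-hand side does not depend on $f$.

Both alternatives for $\mathcal F$ are thus excluded. Hence every homomorphism $G\to\mathbb Z$ vanishes on almost all $e_n$. $\square$

The next argument is the dimension count of [BS, 2.2].

**2.2. Lemma.** $\min\{\mathfrak e,\mathfrak b\}\le\mathfrak e_\ell$.

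*Proof.* Let $\mathcal F\subseteq\mathbb Z^\omega$ have size less than $\min\{\mathfrak e,\mathfrak b\}$. Choose a strictly increasing $g$ with $|f|\le^*g$ for all $f\in\mathcal F$, and let $B_k$ be the finite set of sequences in $\mathbb Z^k$ with entries of absolute value at most $g(k)$. Each $f\in\mathcal F$ has $f{\restriction}k\in B_k$ for almost all $k$.

Put $k_0=0$, $k_{n+1}=k_n+|B_{k_n}|+1$ and $I_n=[k_n,k_{n+1})$. Identify each $\mathbb Z^{I_n}$ with $\omega$, and use $|\mathcal F|<\mathfrak e$ to predict the sequences $\langle f{\restriction}I_n;\ n\in\omega\rangle$. This gives an infinite set $E$ and maps $\rho_n:\mathbb Z^{k_n}\to\mathbb Z^{I_n}$ such that each $f\in\mathcal F$ satisfies
$$f{\restriction}I_n=\rho_n(f{\restriction}k_n)\in\rho_n[B_{k_n}]\qquad\text{for almost all }n\in E.$$
Since $|B_{k_n}|<|I_n|$, some nonzero linear form on $\mathbb Q^{I_n}$ vanishes on $\rho_n[B_{k_n}]$. Let $i_n\in I_n$ be the last coordinate at which it has a nonzero coefficient. Solving for that coordinate gives a linear map $\pi_{i_n}:\mathbb Z^{i_n}\to\mathbb Q$ with $f(i_n)=\pi_{i_n}(f{\restriction}i_n)$ whenever $f{\restriction}I_n\in\rho_n[B_{k_n}]$. The maps $\pi_{i_n}$, $n\in E$, form a linear predictor for $\mathcal F$. $\square$

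The last inequality is due to Blass [Bl, Corollary 8 and Theorem 10]. Here is a direct proof.

**2.3. Lemma.** $\mathfrak e_\ell\le\mathfrak{se}$.

*Proof.* Let $G\le\mathbb Z^\omega$ contain the unit vectors and have size less than $\mathfrak e_\ell$. Take a linear predictor $\langle\pi_n;\ n\in D\rangle$ for $G$. For $n\in D$, choose an integer $N_n>0$ clearing the denominators of $\pi_n$, and put
$$\lambda_n(x)=N_n\bigl(x(n)-\pi_n(x{\restriction}n)\bigr).$$
Then $\lambda_n:G\to\mathbb Z$ is a homomorphism with $\lambda_n(e_n)=N_n$ and $\lambda_n(e_m)=0$ for $m>n$. Moreover, each $x\in G$ is annihilated by almost all $\lambda_n$.

As the unit vectors lie in $G$, we can recursively choose an infinite $E\subseteq D$ such that $\lambda_n(e_m)=0$ also for $m<n$ in $E$. The sum $h=\sum_{n\in E}\lambda_n$ has finitely many nonzero terms at each $x\in G$, so it is a homomorphism $G\to\mathbb Z$. It satisfies $h(e_n)=N_n\ne0$ for every $n\in E$. $\square$

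**2.4.** Together, 2.1, 2.2 and 2.3 give $\mathfrak{se}\le\min\{\mathfrak e,\mathfrak b\}\le\mathfrak e_\ell\le\mathfrak{se}$, which proves Theorem B. In the model of Theorem A this common value is $\omega_1<\mathfrak e$, which proves the Corollary. $\square$

## References

[Bl] A. Blass, *Cardinal characteristics and the product of countably many infinite cyclic groups,* Journal of Algebra, vol. 169 (1994), pp. 512–540.

[Br] J. Brendle, *Evasion and prediction — the Specker phenomenon and Gross spaces,* Forum Mathematicum, vol. 7 (1995), pp. 513–541. Numbering as in arXiv:math/9309204.

[BS] J. Brendle and S. Shelah, *Evasion and prediction II,* Journal of the London Mathematical Society (2), vol. 53 (1996), pp. 19–27. Numbering as in arXiv:math/9407207.

[Go] E. M. Gold, *Language identification in the limit,* Information and Control, vol. 10 (1967), pp. 447–474.

[GMS] M. Goldstern, D. A. Mejía and S. Shelah, *The left side of Cichoń's diagram,* Proceedings of the American Mathematical Society, vol. 144 (2016), pp. 4025–4042.

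[JS] H. Judah and S. Shelah, *The Kunen–Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing),* Journal of Symbolic Logic, vol. 55 (1990), pp. 909–927.

[Me] D. A. Mejía, *Matrix iterations with vertical support restrictions,* arXiv:1803.05102.

[Mi] A. Miller, *Some properties of measure and category,* Transactions of the American Mathematical Society, vol. 266 (1981), pp. 93–114.

[Sp] E. Specker, *Additive Gruppen von Folgen ganzer Zahlen,* Portugaliae Mathematica, vol. 9 (1950), pp. 131–140.

[Ya 1] T. Yamazoe, *Notes on the coexistence of limit notions,* arXiv:2402.17321.

[Ya 2] T. Yamazoe, *Evasion numbers via zero-prediction,* arXiv:2605.26611.
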